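\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\ka}{\kappa}
\newcommand{\ox}{\otimes}
\newcommand{\der}{\partial}
\newcommand{\se}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title[Hypergeometric and non-hypergeometric solutions]
{Hypergeometric and non-hypergeometric solutions of the $\slt$ qKZ equations modulo an integer}
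\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{qKZ equations, $p$-hypergeometric solutions, Dunkl operators, $p$-curvature}
\subjclass[2020]{11D79 (12H25, 32G34, 33C70)}

\begin{abstract}
We consider the $\slt$ qKZ equations with step $\ka$ on the singular vectors of weight $n-2l$ in $V^{\ox n}$. For every modulus $N$ we give an explicit bijection between the polynomial solutions of the symmetric qKZ equations and the symmetric polynomial solutions of the KZ equations.

For a prime $p>n$ we find the rank of the module of $p$-hypergeometric solutions for all $l$ and all $\ka\in\F_p^\times$. We decide whether all solutions are $p$-hypergeometric whenever $l\min(k,p-k)<p$, where $\ka k\equiv-1$ and $0<k<p$. This includes $l=2$ with an arbitrary step. We also construct explicit solutions which are not $p$-hypergeometric.
\end{abstract}

\maketitle

\section{Introduction}

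The rational qKZ equations are a system of difference equations which deforms the Knizhnik--Zamolodchikov (KZ) differential equations. Modulo an integer both systems have polynomial solutions, obtained by replacing a hypergeometric integral with the extraction of a coefficient. For the KZ equations this was discovered by Schechtman and Varchenko \cite{SV2}. Mukhin and Varchenko \cite{MV1} treated the $\slt$ qKZ equations with values in $\Sing V^{\ox n}[n-2l]$, modulo any integer $N$ prime to the step $\ka$. They asked for a description of the module of their $N$-hypergeometric solutions, and whether there are other polynomial solutions.

For a prime $N=p>n$ and $l=1$ both questions are answered in \cite{MV2}, following the work \cite{VV} on the KZ equations. For $l>1$ the closest results concern the differential equations with special parameters. Varchenko \cite{V} found the rank of the $p$-hypergeometric module when $\ka$ is a prime, $n\equiv 2l-1\pmod\ka$, and $p$ is large and lies in suitable residue classes. Belkale, Mukhin and Varchenko \cite{BMV} studied $\ka=\pm2$ for odd $n$ and almost all $p$. They proved that all solutions are $p$-hypergeometric for $l=2$. They showed that this fails for $\ka=2$, $l=3$, and asked for an effective construction of the new solutions. For recent work on eigenvectors of $p$-curvature see \cite{TV1,TV2}.

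\smallskip

In this paper we first show that the difference and differential problems are equivalent. For all $N$ and $\ka$, not necessarily coprime, one explicit operator identifies the polynomial solutions of the symmetric qKZ equations with the symmetric polynomial solutions of the KZ equations, see Theorem \ref{transfer}.

Now let $N=p>n$ be prime, let $\ka k\equiv -1\pmod p$ with $0<k<p$, and write $\res x$ for the least non-negative residue of $x$. We prove that for all $n,l,\ka$ the rank of the module of $p$-hypergeometric solutions equals
\begin{equation}\label{dnl}
d(n,l)=\#\big\{i_1<\dots<i_l\le n\ \big|\ i_j\ge 2j,\ \ \res{(i_j-2j+2)k}<k\ \text{ for all }j\big\}.
\end{equation}
Suppose in addition that $l\min(k,p-k)<p$, which is automatic for $l\le2$. If $k>p/2$, then all solutions are $p$-hypergeometric. If $k<p/2$, then this happens exactly when
\begin{equation}\label{crit}
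0<\fl{(n-2l+2)k/p}=\fl{(n-l+1)k/p}.
\end{equation}
For every $l\ge3$ we show that the hypothesis $l(p-k)<p$ in the first case cannot be weakened to $(l-1)(p-k)<p$. For every $l\ge2$ we construct non-hypergeometric solutions by an explicit formula. In particular we obtain a complete answer for $\ka=2$, and a formula for a new solution in the case considered in \cite{BMV}.

\smallskip

The ideas of the proofs are as follows. For $k>p/2$ the $p$-hypergeometric solutions behave like monomials in commuting variables subject to three kinds of relations, and we count the monomials by sending $z_n$ to infinity. If only the quadratic relations are present, then the whole KZ connection is a quotient of the $l$-th symmetric power of a connection of rank $n-1$, and its $p$-curvature can be read off. The non-hypergeometric solutions come from constant terms with integer exponents, divided by Dyson's constant term before the reduction modulo $p$.

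Several tools are borrowed. The operator in Theorem \ref{transfer} is a version of the homogenization operator of Knop \cite{Kn} and Sahi \cite{Sa}, and it rests on the relation between the rational and trigonometric Cherednik algebras, see \cite{Su}. Our use of leading terms follows \cite{V}. The relations in Section \ref{rank sec} are of the type studied in \cite{FS}, and the algebra in Section \ref{sym sec} belongs to the circle of ideas of \cite{CT,SX}. The symmetric power description is analogous to the wedge power description in \cite{BMV}. Formula \eqref{dnl} was suggested by the factorization of Hodge numbers of KZ local systems \cite{BFM}, which we do not use.

\smallskip

We do not obtain a description of all solutions for all parameters. For $l\min(k,p-k)>p$ we have only sufficient conditions for the existence of non-hypergeometric solutions. When such solutions exist, we do not in general find their number. For composite $N$ we prove only the reduction to the KZ equations.

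\smallskip

The paper is organized as follows. In Section \ref{eq sec} we compare the qKZ and KZ equations. In Section \ref{main sec} we formulate the main theorems. In Section \ref{rank sec} we compute the rank of the $p$-hypergeometric module. In Section \ref{new sec} we construct the new solutions. In Section \ref{sym sec} we describe the $p$-curvature and prove the criterion \eqref{crit}.

\section{Difference and differential equations}\label{eq sec}

\subsection{Notations}
Let $V$ be the vector representation of $\slt$ with basis $v_1,v_2$. The raising and lowering generators $\se,\ff$ act by $\se v_2=v_1$, $\ff v_1=v_2$. For $I\subset\{1,\dots,n\}$, let $v_I\in V^{\ox n}$ be the tensor with $v_2$ in the positions from $I$ and $v_1$ elsewhere. The $v_I$ with $|I|=l$ span $V^{\ox n}[n-2l]$. For $2l\le n$ put
\[
m=n-2l,\qquad M=\Sing V^{\ox n}[m]=\ker\se\cap V^{\ox n}[m].
\]
The operator $P^{(a,c)}$ permutes two tensor factors, and $s_{ac}$ permutes the variables $z_a,z_c$. We write $s_a=s_{a,a+1}$ and $\der_a=\der/\der z_a$.

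\subsection{The equations}
Let $R(u)=(u-P)/(u-1)$. The qKZ equations are
\begin{equation}\label{qkz}
f(z_1,\dots,z_a-\ka,\dots,z_n)=K_a(z)f(z),\qquad a=1,\dots,n,
\end{equation}
where
\begin{multline*}
K_a=R^{(a,a-1)}(z_a-z_{a-1}-\ka)\cdots R^{(a,1)}(z_a-z_1-\ka)\\
\times R^{(a,n)}(z_a-z_n)\cdots R^{(a,a+1)}(z_a-z_{a+1}).
\end{multline*}
By \cite[Lemma 2.1]{MV1}, they follow from the \emph{symmetric qKZ equations}
\begin{equation}\label{sqkz}
\begin{split}
s_af&=P^{(a,a+1)}R^{(a,a+1)}(z_a-z_{a+1})f,\qquad a<n,\\
f(z_1-\ka,z_2,\dots,z_n)&=P^{(1,2)}\cdots P^{(n-1,n)}f(z_2,\dots,z_n,z_1).
\end{split}
\end{equation}
The KZ equations are
\begin{equation}\label{kz}
\ka\,\der_ag=\sum_{c\ne a}\frac{P^{(a,c)}-1}{z_a-z_c}\,g,\qquad a=1,\dots,n.
\end{equation}
A solution $g$ of \eqref{kz} is \emph{symmetric} if $P^{(a,c)}g=s_{ac}g$ for all $a,c$. These equations make sense over $\Z/N\Z$, since the denominators are not zero divisors.

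\subsection{From differential to difference equations}
Consider the Dunkl operators \cite{D1} on $(\Z/N\Z)[z]$,
\[
y_a=\ka\der_a+\sum_{c\ne a}\frac{1-s_{ac}}{z_a-z_c}.
\]
They commute, they are permuted by $S_n$, and
\[
[y_a,z_c]=-s_{ac}\quad(c\ne a),\qquad [y_a,z_a]=\ka+\sum_{c\ne a}s_{ac}.
\]
Put $Y_a=1+y_a$ and $\zeta_a=z_aY_a+\sum_{c>a}s_{ac}$.

\begin{thm}\label{transfer}
Let $N>1$ and $\ka$ be arbitrary integers. The operators $\zeta_a$ commute. The map
\[
\Theta:\ G(z)\mapsto G(\zeta_1,\dots,\zeta_n)\,1
\]
is a linear automorphism of $(\Z/N\Z)[z]$ which preserves top-degree parts. A $V^{\ox n}$-valued polynomial $f$ satisfies \eqref{sqkz} modulo $N$ if and only if $\Theta f$ is a symmetric solution of \eqref{kz} modulo $N$.
\end{thm}

Here $\Theta$ is applied to each coordinate, so it commutes with $\slt$.

\begin{proof}
For $a<c$ we have $[z_aY_a,z_cY_c]=-(z_aY_a-z_cY_c)s_{ac}$. This cancels $[s_{ac},z_cY_c]$ in $[\zeta_a,\zeta_c]$. The sums $\sum_{c>a}s_{ac}$ commute with each other, so $[\zeta_a,\zeta_c]=0$. The operator $\zeta_a-z_a$ preserves degrees. Hence $\Theta-1$ lowers degrees, and $\Theta$ is invertible.

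Define
\[
\sigma_a=s_a+\frac{1-s_a}{z_a-z_{a+1}},\qquad (\pi G)(z)=G(z_2,\dots,z_n,z_1+\ka).
\]
With $P^{(\mu)}=P^{(1,2)}\cdots P^{(n-1,n)}$, equations \eqref{sqkz} read $P^{(a,a+1)}f=\sigma_af$ and $P^{(\mu)}\pi f=f$. We have
\begin{equation}\label{rel}
\begin{gathered}
\sigma_az_a=z_{a+1}\sigma_a+1,\quad \sigma_az_{a+1}=z_a\sigma_a-1,\quad \sigma_az_c=z_c\sigma_a\ \ (c\ne a,a+1),\\
\pi z_a=z_{a+1}\pi\ \ (a<n),\qquad \pi z_n=(z_1+\ka)\pi.
\end{gathered}
\end{equation}
Put $\pi_0=s_1\cdots s_{n-1}$. The operators $s_a$, $Y_1\pi_0$, $\zeta_a$ satisfy the same relations as $\sigma_a,\pi,z_a$. The first line of \eqref{rel} is immediate. The second follows from
\begin{gather*}
\pi_0\zeta_{c-1}\pi_0^{-1}=\zeta_c+s_{1c},\qquad Y_1(\zeta_c+s_{1c})=\zeta_cY_1\qquad(c>1),\\
\pi_0\zeta_n\pi_0^{-1}=z_1Y_1,\qquad Y_1z_1=\zeta_1+\ka.
\end{gather*}
The operators $\sigma_a,\pi,s_a,Y_1\pi_0$ all fix $1$. Therefore $\Theta\sigma_a=s_a\Theta$ and $\Theta\pi=Y_1\pi_0\Theta$.

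For $g=\Theta f$, equations \eqref{sqkz} become $P^{(a,a+1)}g=s_ag$ and $Y_1\pi_0P^{(\mu)}g=g$. The former give $P^{(\mu)}g=\pi_0^{-1}g$, so the latter says $y_1g=0$. For symmetric $g$ this is equivalent to $y_ag=0$ for all $a$, that is, to \eqref{kz}.
\end{proof}

From now on $N=p>n$ is prime, $\ka\in\F_p^\times$, and $\K=\F_p(z)$. The module $V^{\ox n}$ is completely reducible, as in characteristic zero. Thus $\dim M=\binom nl-\binom n{l-1}$, and the form for which the $v_I$ are orthonormal is nondegenerate on $M$.

The \emph{rank} of a set of vector functions is the dimension of its $\K$-span. For solutions of \eqref{qkz}, respectively \eqref{kz}, it equals the dimension of the span over the rational functions of $z_a^p-z_a$, respectively of $z_a^p$. Every rational solution is proportional to a polynomial one.

\begin{cor}\label{same rank}
The $M$-valued solutions of \eqref{qkz} and of \eqref{kz} have the same rank.
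\end{cor}

\begin{proof}
Let $\varrho$ and $\varrho^0$ be these ranks. Expanding $K_a$ at infinity shows that the top-degree part of a polynomial solution of \eqref{qkz} solves \eqref{kz}. So the space of solutions of degree at most $e$ is no larger for \eqref{qkz} than for \eqref{kz}. The first space has dimension at least $(\varrho+o(1))(e/p)^n/n!$. The second has dimension $(\varrho^0+o(1))(e/p)^n/n!$, since the polynomial solutions of \eqref{kz} form a finitely generated graded module over $\F_p[z_1^p,\dots,z_n^p]$. Hence $\varrho\le\varrho^0$.

Conversely, $S_n$ acts semilinearly on the solutions of \eqref{kz}. By Galois descent there is a basis of symmetric solutions, which we may take polynomial and homogeneous. Applying $\Theta^{-1}$ gives $\varrho^0$ solutions of \eqref{qkz} with independent top-degree parts.
\end{proof}

We denote the common rank by $\varrho(n,l)$.

\section{The main theorems}\label{main sec}

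\subsection{The $p$-hypergeometric solutions}
Let $0<k,k'<p$ satisfy $\ka k\equiv-1$ and $\ka k'\equiv2$, and put $\bar k=p-k$. Then $k'=p-2k$ if $k<p/2$, and $k'=2\bar k$ if $k>p/2$. Write $[t]_j=t(t-\ka)\cdots(t-(j-1)\ka)$. For $I=\{a_1<\dots<a_l\}$ set
\begin{equation}\label{Uid}
U_I^{\rm id}=\prod_{i<j}[t_i-t_j+1]_{k'}\prod_{i=1}^l\Big([t_i-z_{a_i}-\ka]_{k-1}\prod_{c<a_i}[t_i-z_c-\ka]_k\prod_{c>a_i}[t_i-z_c]_k\Big),
\end{equation}
\[
U(t,z)=\sum_{|I|=l}\ \sum_{\tau\in S_l}\operatorname{sgn}(\tau)^{k'}\,U_I^{\rm id}(t_{\tau(1)},\dots,t_{\tau(l)},z)\,v_I .
\]
This is the integrand of \cite[Section 4]{MV1} modulo $p$. Indeed, every pair of variables whose order is reversed by $\tau$ contributes $[-x+1]_{k'}=(-1)^{k'}[x+1-\ka]_{k'}$.

For $r=(r_1,\dots,r_l)$ with all $r_j\equiv-1\pmod p$, let $f_r(z)$ be the coefficient of $\prod_j[t_j]_{r_j}$ in $U$. By \cite[Theorem 5.1]{MV1}, $f_r$ is an $M$-valued solution of \eqref{sqkz}. The \emph{$p$-hypergeometric module} is generated by the $f_r$ over $\F_p[z_1^p-z_1,\dots,z_n^p-z_n]$. We say that \emph{all solutions are $p$-hypergeometric} if every rational $M$-valued solution of \eqref{qkz} is a combination of the $f_r$ whose coefficients are rational functions of the $z_a^p-z_a$.

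The top-degree part of $U$ is
\[
U^0=\Phi^0\,F(t_1)\cdots F(t_l)\,v_\emptyset,\quad
\Phi^0=\prod_{i<j}(t_i-t_j)^{k'}\prod_{i,a}(t_i-z_a)^k,\quad
F(t)=\sum_a\frac{\ff^{(a)}}{t-z_a}.
\]
Let $f_r^0$ be the coefficient of $t^r$ in $U^0$. If $f_r^0\ne0$, then it is the top-degree part of $f_r$.

Equations \eqref{kz} say that $\nabla_ag=0$, where $\nabla_a=\der_a-k\sum_{c\ne a}(1-P^{(a,c)})/(z_a-z_c)$. We use the identities of \cite{SV1,SV2}, which follow from $k'\equiv-2k$ by partial fractions:
\begin{equation}\label{SV}
\begin{split}
\nabla_aU^0&=-\sum_i\der_{t_i}\Big(\Phi^0\frac{\ff^{(a)}}{t_i-z_a}\prod_{j\ne i}F(t_j)\,v_\emptyset\Big),\\
k\,\se\, U^0&=\sum_i\der_{t_i}\Big(\Phi^0\prod_{j\ne i}F(t_j)\,v_\emptyset\Big).
\end{split}
\end{equation}
They show that the $f_r^0$ are symmetric $M$-valued solutions of \eqref{kz}.

\subsection{The statements of the theorems}
Recall that $p>n\ge2l$, and let $l\ge1$.

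\begin{thm}\label{rank thm}
The $p$-hypergeometric module has rank $d(n,l)$, see \eqref{dnl}. If $k<p/2$, then it is free and $d(n,l)=\binom{q+l-1}{l}$, where $q=\fl{(n-2l+2)k/p}$.
\end{thm}

\begin{thm}\label{crit thm}
Assume that $l\min(k,p-k)<p$.
\begin{enumerate}
\item[(i)] If $k>p/2$, then all solutions are $p$-hypergeometric.
\item[(ii)] If $k<p/2$, then all solutions are $p$-hypergeometric if and only if \eqref{crit} holds.
\end{enumerate}
\end{thm}

\begin{thm}\label{new thm}
In each of the following cases, \eqref{sqkz} has an $M$-valued polynomial solution outside the $\K$-span of the $f_r$.
\begin{enumerate}
\item[(i)] $k<p/2$, and for some $\rho$ with $2\le\rho\le l$ we have
\begin{equation}\label{adm}
\res{(n-2l+1+\rho)k}<\res{ik},\qquad i=1,\dots,\rho.
\end{equation}
\item[(ii)] $l\ge3$, $n=3l-2$, $p>4l^3$, and $p-k=\fl{2p/(2l-1)}$. In this case $k>p/2$ and $(l-1)(p-k)<p$.
\end{enumerate}
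\end{thm}

The solution is $\Theta^{-1}g$, where $g$ is given by \eqref{new sol}. The proofs show that the three theorems hold for the KZ equations and the solutions $f_r^0$ as well.

\subsection{Examples}

\begin{cor}
Let $\ka=2$. All solutions are $p$-hypergeometric if and only if either $l=1$ and $n\ge3$, or $l=2$ and $n$ is odd.
\end{cor}

\begin{proof}
Here $k=(p-1)/2$. For $l\le2$ apply Theorem \ref{crit thm}. For $l\ge3$ take $\rho=2$ if $n$ is even and $\rho=3$ if $n$ is odd. The left-hand side of \eqref{adm} is $(p-m-1-\rho)/2$, while $\res{ik}=(p-1)/2,\ p-1,\ (p-3)/2$ for $i=1,2,3$.
\end{proof}

Let $n=6$, $l=2$, $p=7$, $\ka=2$. The $p$-hypergeometric module has one generator, of degree $16$. With $w_a=z_a-\frac16\sum_c z_c$, the vector
\[
\sum_{a<c}\Big(w_a^2+4w_aw_c+w_c^2-\tfrac15\sum_jw_j^2\Big)v_{\{a,c\}}
\]
is a non-hypergeometric symmetric solution of \eqref{kz}. Its coordinates are reductions of singular polynomials of Dunkl \cite{D2}.

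\section{The rank of the $p$-hypergeometric module}\label{rank sec}

\subsection{Open paths}
Regard $I=\{i_1<\dots<i_l\}$ with $i_j\ge2j$ as a path of $n$ steps from height $0$ to height $m$, which goes down at the steps in $I$ and up at the others. The $j$-th down step starts at height $h_j=i_j-2j+1$.

Call a height $h\ge1$ \emph{open} if $\res{(h+1)k}<k$, that is, if $\fl{(h+1)k/p}>\fl{hk/p}$. Call it \emph{closed} otherwise. A height $h\le p-2$ is closed if and only if $\fl{(h+1)\bar k/p}>\fl{h\bar k/p}$. Call $I$ open if all $h_j$ are open. Then $d(n,l)$ is the number of open paths, and
\begin{equation}\label{rec}
d(n,l)=\begin{cases}d(n-1,l)+d(n-1,l-1),& m+1\text{ open},\\ d(n-1,l),& m+1\text{ closed}.\end{cases}
\end{equation}
Here $d(n,0)=1$ and $d(2l-1,l)=0$. Put $L=nk+(l-1)k'$. The polynomials $U$ and $U^0$ have degree less than $L$ in each $t_i$, and $L\equiv(m+2)k$.

\subsection{Leading terms}
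Order the terms $z^\lambda v_I$ lexicographically in $z_n\succ\dots\succ z_1$. For equal monomials let $v_I\succ v_J$ if the largest element of the symmetric difference lies in $I$. For an open $I$, let $f_I^0=f_r^0$ with $r_j=p\fl{(i_jk+(j-1)k')/p}-1$. Put
\[
\lambda_a(I)=k\,\#\{i\in I\mid i<a\}+\begin{cases}\res{(h_j+1)k},&a=i_j,\\0,&a\notin I.\end{cases}
\]

\begin{lem}\label{lead}
The leading term of $f_I^0$ is a nonzero multiple of $z^{\lambda(I)}v_I$.
\end{lem}

\begin{proof}
We use induction on $n$, and write $U^0_{n,l}$ for $U^0$. The degree of $U^0_{n,l}$ in $z_n$ is at most $kl$, and the coefficient of $z_n^{kl}$ is $\pm U^0_{n-1,l}\ox v_1$. This settles the case $n\notin I$.

Let $n\in I$. Then $s=\res L<k$ and $r_l=L-1-s$. We have
\[
U^0_{n,l}=\Big[\prod_a(t_l-z_a)^k\prod_{j<l}(t_j-t_l)^{k'}F(t_l)\Big]U^0_{n,l-1}.
\]
The coefficient of $t_l^{r_l}$ in the bracket is homogeneous of degree $s$. It contains $z_n^s$ with coefficient $\pm\big(\binom{k-1}s\ff^{(n)}+\binom ks\sum_{a<n}\ff^{(a)}\big)$. So $f_I^0$ has degree $s+k(l-1)$ in $z_n$, with top coefficient
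\[
\pm\Big(\binom{k-1}s\,g\ox v_2+\binom ks\,(\ff g)\ox v_1\Big),\qquad g=f^0_{I\setminus\{n\}}(z_1,\dots,z_{n-1}).
\]
It remains to note that $\binom{k-1}s\ne0$ in $\F_p$.
\end{proof}

The leading terms of the $f_I^0$ involve different basis vectors. Hence the $f_I^0$ are independent over $\K$, and the $p$-hypergeometric module has rank at least $d(n,l)$. Moreover, let $g\ne0$ be a polynomial solution of \eqref{kz} in their span. Clearing denominators, which lie in $\F_p[z_1^p,\dots,z_n^p]$, we see that
\begin{equation}\label{lead mod}
\text{the leading exponent of $g$ is congruent to $\lambda(I)$ modulo $p$ for some open $I$.}
\end{equation}

\subsection{The case $k<p/2$}
Here $U$ is skew-symmetric in $t$, and $\fl{L/p}=q+l-1$. So the module has $\binom{q+l-1}l$ generators. No two open heights are adjacent, and every path has $h_{j+1}\ge h_j-1$. Hence the open paths correspond to the weakly increasing sequences of $l$ open heights in $[1,m+1]$. There are $q$ such heights, so $d(n,l)=\binom{q+l-1}l$. This proves Theorem \ref{rank thm} for $k<p/2$.

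\subsection{Relations for $k>p/2$}
Now $U$ is symmetric in $t$, and $L=np-(m+2)\bar k$. Put
\begin{equation}\label{param}
\begin{gathered}
b=\fl{(m+2)\bar k/p},\qquad D=n-2-b,\qquad \omega=\fl{p/\bar k},\\
\iota=\min\{i\ge1\mid \fl{(m+2+i)\bar k/p}>b\}.
\end{gathered}
\end{equation}
Then $\fl{L/p}=D+1\ge1$ and $\iota\le p-2$.

Let $x_1,\dots,x_n\in\K$ be algebraically independent. For arbitrary $n,D,i$, write $\psi(x)=\sum_{e=0}^D\psi_ex^e$. Let $\A(n,D,i)$ be the quotient of $\K[\psi_0,\dots,\psi_D]$ by the elements
\begin{equation}\label{ideal}
\psi(x_1)^2,\dots,\psi(x_n)^2,\qquad\text{the coefficients of }\psi(x)^{\omega+1},\qquad \psi_D^{\,i+1}.
\end{equation}
Let $A_j(n,D,i)$ be the dimension of its component of degree $j$. It does not depend on the choice of the $x_a$.

\begin{lem}\label{relations}
For $x_a=z_a^p-z_a$, the map $\psi_{e_1}\cdots\psi_{e_l}\mapsto f_r$, where $r_j=p(e_j+1)-1$, factors through the degree $l$ component of $\A(n,D,\iota)$.
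\end{lem}

\begin{proof}
View $\psi_e$ as the functional which takes the coefficient of $[t]_{p(e+1)-1}$. Since $[t]_{pe+j}=(t^p-t)^e[t]_j$, the functional $\psi(y^p-y)$ sends $G$ to $-\sum_{c\in\F_p}G(y+c)$. If $t_i=y+\ka c_i$ and $t_j=y+\ka c_j$, then $[t_i-t_j+1]_{k'}$ vanishes when $c_i-c_j\in[-\bar k,\bar k-1]$ modulo $p$.

Among any $\omega+1$ residues, two are at cyclic distance at most $p/(\omega+1)<\bar k$. Hence \eqref{Uid} vanishes when $\omega+1$ variables lie in $y+\F_p$. This gives the relation $\psi(x)^{\omega+1}=0$.

Next let $i<j$, $y=z_a$, and $1\le c_i,c_j\le p$. Suppose that \eqref{Uid} is not zero. The strings containing $z_a$ force $c_i,c_j\in[k,p]$. Then $[t_i-t_j+1]_{k'}\neq0$ forces $c_i=p$ and $c_j=k$. But $c_i=p$ requires $a_i\ge a$, and $c_j=k$ requires $a_j\le a$. This contradicts $a_i<a_j$, and gives $\psi(x_a)^2=0$.

Finally, the total degree of $U$ in any $j$ of the variables $t_i$ is at most $j(np-1-(m+1+j)\bar k)$. If $j=\iota+1\le l$, then $(m+1+j)\bar k>(b+1)p$, where equality is excluded by $m+1+j<p$. So this degree is less than $j(p(D+1)-1)$, and $\psi_D^{\iota+1}=0$.
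\end{proof}

\subsection{Counting monomials}
The next lemma completes the proof of Theorem \ref{rank thm}.

\begin{lem}\label{count}
For the parameters \eqref{param} we have $A_l(n,D,\iota)\le d(n,l)$.
\end{lem}

\begin{proof}
We first show that for $1\le i\le p-2$,
\begin{align}
A_l(n,D,i)&\le A_l(n-1,D,1),\label{ineq1}\\
A_l(n,D,i)&\le A_l(n-1,D-1,i+1)+A_{l-1}(n-1,D-1,i-1).\label{ineq2}
\end{align}
Put $\varepsilon=1/x_n$, and pass to the limit of the ideal \eqref{ideal} as $\varepsilon\to0$. This preserves the dimensions. The limit contains the generators which do not involve $x_n$.

Write $\eta=x_n^{-D}\psi(x_n)=\psi_D+\varepsilon\phi$, where $\phi=\psi_{D-1}+O(\varepsilon)$ and $\psi_{-1}=0$. The limit contains $\psi_D^2$, which gives \eqref{ineq1}. Modulo $\eta^2$ we have
\[
\psi_D^{i+1}=(-\varepsilon\phi)^i\big((i+1)\eta-\varepsilon\phi\big).
\]
So the ideal contains $\phi^i((i+1)\eta-\varepsilon\phi)$. Multiplying by $(i+1)\eta+\varepsilon\phi$, we see that it contains $\phi^{i+2}$. Thus the limit contains $\psi_D\psi_{D-1}^i$ and $\psi_{D-1}^{i+2}$. The limit algebra modulo $\psi_D$ is therefore a quotient of $\A(n-1,D-1,i+1)$. Its ideal $(\psi_D)$ is a cyclic module over $\A(n-1,D-1,i-1)$. This gives \eqref{ineq2}.

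Now use induction on $n$ and compare with \eqref{rec}. If $m+1$ is closed, then $m\ge1$, because the height $1$ is open. The parameters \eqref{param} for $(n-1,l)$ are $D$ and $1$, so \eqref{ineq1} applies.

If $m+1$ is open, apply \eqref{ineq2}. For $m\ge1$, the parameters for $(n-1,l)$ are $D-1$ and $\iota+1$. For $m=0$ we have $D-1=2l-3$. Then the $2l-1$ forms $\psi(x_a)$, $a<n$, span all linear forms and satisfy one relation with nonzero coefficients. So the first algebra is a quotient of $V^{\ox(2l-1)}/\ff V^{\ox(2l-1)}$, whose degree $l$ component, of weight $-1$, is zero. In both cases the first summand is at most $d(n-1,l)$.

The second summand is $1$ if $l=1$. If $l>1$ and $\iota>1$, the parameters for $(n-1,l-1)$ are $D-1$ and $\iota-1$. If $l>1$ and $\iota=1$, they are $D-2$ and some $\iota'$. Here $(m+2)\bar k<(b+1)p$ and $(m+3+\iota')\bar k\ge(b+2)p$, so $\iota'\ge\omega$. Since $\psi_{D-2}^{\omega+1}$ is already a relation, $\A(n-1,D-1,0)=\A(n-1,D-2,\iota')$. In all cases the second summand is at most $d(n-1,l-1)$.
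\end{proof}

\section{Solutions which are not hypergeometric}\label{new sec}

\subsection{The normalized constant term}
Let $1\le\rho<p$. For a symmetric Laurent polynomial $G(u_1,\dots,u_\rho)$ with integer coefficients put
\[
\nu(G)=\frac{\CT(G\Lambda)}{\CT(\Lambda)}\in\mathbb Q,\qquad \Lambda=\prod_{i\ne j}(1-u_i/u_j)^{\bar k},
\]
where $\CT$ is the constant term. The Morris identity, see \cite{FW}, says that for non-negative integers $\alpha,\beta$,
\[
\CT\Big(\Lambda\prod_i(1-u_i)^\alpha(1-u_i^{-1})^\beta\Big)=\prod_{j=0}^{\rho-1}\frac{(\alpha+\beta+j\bar k)!\,((j+1)\bar k)!}{(\alpha+j\bar k)!\,(\beta+j\bar k)!\,\bar k!}.
\]
In particular, $\CT(\Lambda)=(\rho\bar k)!/\bar k!^\rho$ is nonzero. It may be divisible by $p$.

\begin{lem}\label{ct}
Let $0\le s<\res{ik}$ for $i=1,\dots,\rho$.
\begin{enumerate}
\item[(i)] If all exponents in $G$ are at most $s$, then $\nu(G)$ is $p$-integral.
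\item[(ii)] $\nu\big(\prod_iu_i^s(1-u_i^{-1})^{\rho k-1}\big)\not\equiv0\pmod p$.
\item[(iii)] Let $A\equiv(\rho-1)k\pmod p$. Let $G_1,\dots,G_\rho$ be integer polynomials which are permuted by $S_\rho$ in the same way as the $u_i$. Suppose that $G_i$ has degree at most $A+s$ in $u_i$, and less than $A+s$ in each other variable. Then
\[
\nu\Big((u_1\cdots u_\rho)^{1-A}\Big(\sum_i\der_{u_i}G_i+k'\sum_{i<j}\frac{G_i-G_j}{u_i-u_j}\Big)\Big)\equiv0\pmod p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to take a monomial symmetric function $G$ of total degree zero, with exponents $\mu_1\ge\dots\ge\mu_\rho$, where $1\le\mu_1\le s$. Let $\mu_1$ occur $\rho'<\rho$ times. Let $G_i$ be the sum of the monomials of $G$ in which $u_i$ has exponent $\mu_1$. From $\CT\sum_iu_i\der_{u_i}(G_i\Lambda)=0$ we get
\[
\nu\Big(\mu_1\sum_iG_i+\bar k\sum_{i<j}\frac{u_i+u_j}{u_i-u_j}(G_i-G_j)\Big)=0.
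\]
The argument equals $\rho'(\mu_1+(\rho-\rho')\bar k)\,G$ plus an integer combination of monomial symmetric functions lower in the dominance order. Since $\mu_1<\res{(\rho-\rho')k}$, the coefficient of $G$ is prime to $p$. The claim follows by induction.

(ii) Take $\alpha=s$ and $\beta=\rho k-1-s$ in the Morris identity. The value is
\[
\pm\prod_{j=0}^{\rho-1}\prod_{i=1}^s\frac{\rho k+j\bar k-i}{j\bar k+i}.
\]
The factors are congruent to $(\rho-j)k-i$ and $i-jk$, which are nonzero modulo $p$.

(iii) Expand $\CT\sum_iu_i\der_{u_i}\big(u_i^{-1}G_i\,(u_1\cdots u_\rho)^{1-A}\Lambda\big)=0$. We find that $\nu$ kills
\[
(u_1\cdots u_\rho)^{1-A}\Big(\sum_i\der_{u_i}G_i+2\bar k\sum_{i<j}\frac{G_i-G_j}{u_i-u_j}-(A+(\rho-1)\bar k)\sum_i\frac{G_i}{u_i}\Big).
\]
Part (i) applies to each of the three sums. Now use $2\bar k\equiv k'$ and $A+(\rho-1)\bar k\equiv0$.
\end{proof}

By (i), $\nu$ defines a functional over $\F_p$ on symmetric Laurent polynomials with exponents at most $s$.

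\subsection{The solutions}
Let $2\le\rho\le l$ satisfy \eqref{adm}, with no restriction on $k$. Put
\[
s=\res{(m+1+\rho)k},\qquad A=nk+(l-\rho)k'-s.
\]
Then $A\equiv(\rho-1)k$. Write $t=(t',u)$, where $u$ consists of the last $\rho$ variables, and let $\Delta(u)=\prod_{i<j}(u_i-u_j)$. The polynomial $U^0/\Delta(u)^{k'}$ is symmetric in $u$ and has degree less than $A+s$ in each $u_i$.

The height $m+\rho$ is open, because $s<k$. Let $I'$ be the open path for $(n-\rho,l-\rho)$ all of whose down steps start at this height, and let $r'$ be the corresponding sequence. Define
\begin{equation}\label{new sol}
g(z)=\text{the coefficient of }(t')^{r'}\text{ in }\ \nu\Big((u_1\cdots u_\rho)^{1-A}\,U^0/\Delta(u)^{k'}\Big).
\end{equation}

\begin{prop}\label{g prop}
The polynomial $g$ is a nonzero homogeneous symmetric $M$-valued solution of \eqref{kz}.
\end{prop}

\begin{proof}
Apply the functional \eqref{new sol} to \eqref{SV}. The derivatives in $t'$ are killed, since $r'_j\equiv-1$. The sum of the derivatives in $u$ is killed by Lemma \ref{ct}(iii). So $g$ is an $M$-valued solution. It is symmetric and homogeneous because $U^0$ is.

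Factor $U^0_{n,l-\rho}(t',z)$ out of $U^0$, as in Lemma \ref{lead}. Then $g$ is the coefficient of $(t')^{r'}$ in $C\,U^0_{n,l-\rho}$, where the operator-valued polynomial $C(t',z)$ is homogeneous of degree $\rho s$. Set $z_{n-\rho+1}=\dots=z_n=y$. The top coefficient of $U^0_{n,l-\rho}$ in $y$ is $\pm U^0_{n-\rho,l-\rho}\ox v_1^{\ox\rho}$, in degree $\rho k(l-\rho)$. The coefficient of $y^{\rho s}\,\ff^{(n-\rho+1)}\cdots\ff^{(n)}$ in $C$ is $\pm\rho!$ times the number in Lemma \ref{ct}(ii). Thus the component along $v_2^{\ox\rho}$ of the coefficient of $y^{\rho k(l-\rho)+\rho s}$ in $g$ is a nonzero multiple of $f^0_{I'}$.
\end{proof}

\subsection{Proof of Theorem \ref{new thm}}
We show that $g$ is independent of the $f_I^0$. Then $\Theta^{-1}g$ is independent of the corresponding $f_r$, and these span the $p$-hypergeometric module over $\K$ by Theorem \ref{rank thm}.

(i) Since $k'=p-2k$, counting degrees gives
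\begin{align*}
\deg f_I^0&=l(n-l+1)k-p\sum_j\fl{(h_j+1)k/p}\ \ge\ l(n-l+1)k-plq,\\
\deg g&=l(n-l+1)k-pl\fl{(m+1+\rho)k/p}.
\end{align*}
The height $m+\rho\ge m+2$ is open, so the last integer part exceeds $q$. Hence $\deg g<\deg f_I^0$ for all open $I$.

Suppose that $g$ lies in the span of the $f_I^0$. Its leading exponent $\lambda$ is weakly increasing by symmetry, and $\lambda\equiv\lambda(I)$ for some open $I$ by \eqref{lead mod}. The set $I$ has no consecutive elements, so $\lambda_1(I)=0$ and $0\le\lambda_{a+1}(I)-\lambda_a(I)\le k<p$. It follows that $\lambda_a\ge\lambda_a(I)$ for all $a$. This gives $\deg g\ge\deg f_I^0$, a contradiction.

(ii) Take $\rho=l$. Then $s=2p-(2l-1)\bar k\le2l-2$ and $\deg g=ls$. For $1\le i\le l$ the number $2i$ is not divisible by $2l-1$, so $\res{ik}\ge p/(2l-1)>ls$. In particular \eqref{adm} holds. We have $(l-1)\bar k<p<l\bar k$, so the height $m+1=l-1$ is closed, and no open path contains $n$. By \eqref{lead mod}, a nonzero polynomial solution in the span of the $f_I^0$ has degree congruent to $lk$ in $z_n$. Its degree is therefore at least $\res{lk}>\deg g$. \qed

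\section{The KZ connection and symmetric powers}\label{sym sec}

For a connection $\nabla$ over $\K$, the $p$-curvature operators $\theta_a=\nabla_a^p$ are $\K$-linear. If the connection is flat, their common kernel is the span of its solutions, by Cartier's theorem \cite[Theorem 5.1]{Ka}. Until Section \ref{last sec} we assume $k>p/2$ and use the notation \eqref{param}. We put $x_a=z_a^p$ and $w_a=\prod_{c\ne a}(x_a-x_c)^{-1}$. Recall that $\sum_aw_ax_a^j=0$ for $0\le j\le n-2$.

\subsection{One integration variable}
Let
\[
H=\big(\K[t]_{<L}\oplus\K^n\big)\big/\big\{\big(\der_tG,\,(G(z_1),\dots,G(z_n))\big)\ \big|\ \deg G\le L\big\}.
\]
Let $\delta_a\in H$ be the class of the $a$-th basis vector of $\K^n$. The formula
\[
\nabla_a(G,c)=(\der_aG,\der_ac)-G(z_a)\delta_a
\]
preserves the relations and defines a connection on $H$. Let $E=H^*$ be the dual connection. For $0\le e\le D$, let $\psi_e\in E$ take the coefficient of $t^{p(e+1)-1}$ in $G$. Put $\eta_a=w_a\psi(x_a)$.

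\begin{lem}\label{E}
The space $E$ has a basis $\psi_0,\dots,\psi_D,\xi_0,\dots,\xi_{b-1}$ such that
\[
\theta_a\psi_e=0,\qquad \theta_a\xi_i=-x_a^i\,\eta_a.
\]
The $\eta_a$ span the same space as the $\psi_e$. Their linear relations are spanned by $\sum_ax_a^e\eta_a=0$, $0\le e\le b$.
\end{lem}

\begin{proof}
A polynomial in $t^p$ of degree at most $D+1<n$ which vanishes at all $z_a$ is zero. Hence $\dim E=n-1$. The kernel of the map $\xi\mapsto(\xi(\delta_a))_a$ is spanned by the $\psi_e$. Taking $G=t^{pe}$, we see that its image satisfies $\sum_ax_a^ec_a=0$ for $0\le e\le D+1$. These equations define a space of dimension $b$, with basis $(w_ax_a^i)_a$, $0\le i<b$. By dimension the map is onto this space, and we choose $\xi_i$ with $\xi_i(\delta_a)=w_ax_a^i$.

We have $\theta_a\delta_c=0$ and $\theta_a(t^j,0)=-(\der_a^{p-1}z_a^j)\,\delta_a$. Thus $\theta_a(G,c)=\psi(x_a)(G)\,\delta_a$, and the formulas for $E$ follow by duality. The last claims follow from the Vandermonde determinant and $b+D=n-2$.
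\end{proof}

Put
\[
\A=\K[\psi_0,\dots,\psi_D]/(\eta_1^2,\dots,\eta_n^2),\qquad \mathcal N=\Sym(E)/(\eta_1^2,\dots,\eta_n^2)=\A[\xi_0,\dots,\xi_{b-1}].
\]
The $p$-curvature is a derivation of $\Sym(E)$. It acts on $\mathcal N$ by
\begin{equation}\label{theta}
\theta_a=-\eta_a\sum_{i=0}^{b-1}x_a^i\frac{\der}{\der\xi_i}.
\end{equation}

\subsection{An injectivity lemma}

\begin{lem}\label{inj}
Let $j\ge1$ and $n\ge j(b+2)-1$. Let $u(x)\in\A_{j-1}[x]$ have degree less than $b$. If $\eta_au(x_a)=0$ for all $a$, then $u=0$.
\end{lem}

\begin{proof}
We may assume $b\ge1$. For $S\subset\{1,\dots,n\}$, let $W_i(S)$ be the space of multilinear forms of degree $i$ in variables $X_a$, $a\in S$, which are killed by $\sum_ax_a^e\,\der/\der X_a$ for $0\le e\le b$. By Lemma \ref{E}, $\A_i$ is dual to $W_i=W_i(\{1,\dots,n\})$, and multiplication by $\eta_a$ is dual to $\der/\der X_a$. If $|S|=b+2$, then $W_1(S)$ is spanned by one form $\ell_S$, all of whose coefficients are nonzero.

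We claim that $W_i(S)$ is spanned by forms of two types:
\begin{enumerate}
\item[(a)] forms involving fewer than $i(b+2)$ variables;
\item[(b)] products $\ell_{S_1}\cdots\ell_{S_i}$ with disjoint $S_1,\dots,S_i$.
\end{enumerate}
We use induction on $i$ and $|S|$. Let $\phi\in W_i(S)$, where $i\ge1$ and $|S|\ge i(b+2)$, and let $a\in S$. Write $\der\phi/\der X_a=\sum_\alpha\phi_\alpha$, with $\phi_\alpha\in W_{i-1}(S\setminus\{a\})$ of the two types up to scalars. Choose a set $S_\alpha\subset S$ of size $b+2$ which contains $a$ and avoids the variables of $\phi_\alpha$. Normalize $\ell_{S_\alpha}$ so that $X_a$ has coefficient $1$. Then $\phi-\sum\phi_\alpha\ell_{S_\alpha}\in W_i(S\setminus\{a\})$, and the claim follows.

By hypothesis, $u(x_a)$ kills $\der\phi/\der X_a$ for all $\phi\in W_j$. We show that $u(x)$ kills every $\phi'\in W_{j-1}$ of the two types.

Suppose that $\phi'$ is of type (a), or that $j=1$. Then $\phi'$ omits a set $S$ of $b+2$ variables; for $j=1$ this follows from $D\ge0$. Taking $\phi=\phi'\ell_S$, we find that the polynomial $u(x)(\phi')$ has $b+2$ roots. So it is zero.

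Suppose that $j\ge2$ and $\phi'=\phi''\ell$ is of type (b). Choose a set $S$ of size $2b+3$ which contains the variables of $\ell$ and avoids those of $\phi''$. Let $w_a^S$ be the analog of $w_a$ for the set $S$. The forms $\ell^{(i)}=\sum_{a\in S}w_a^Sx_a^iX_a$, $0\le i\le b+1$, are a basis of $W_1(S)$. For $0\le i<b$ the form
\[
Q_i=\sum_{a<c}w_a^Sw_c^S\,(x_a-x_c)^2(x_ax_c)^iX_aX_c,\qquad a,c\in S,
\]
lies in $W_2(S)$, and
\[
\der Q_i/\der X_a=w_a^Sx_a^i\big(\ell^{(i+2)}-2x_a\ell^{(i+1)}+x_a^2\ell^{(i)}\big).
\]
Put $u_i(x)=u(x)(\phi''\ell^{(i)})$ and take $\phi=\phi''Q_i$. The polynomial $u_{i+2}-2xu_{i+1}+x^2u_i$ has degree at most $b+1$ and has $2b+3$ roots, so it is zero. Therefore
\[
u_i=x^{i-1}\big(iu_1-(i-1)xu_0\big),\qquad 0\le i\le b+1.
\]
Since $\deg u_{b+1}<b$, we get $(b+1)u_1=bxu_0$. Then $(b+1)u_b=x^bu_0$, which forces $u_0=0$. As $b+1<p$, all the $u_i$ vanish.
\end{proof}

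\subsection{The isomorphism}

\begin{thm}\label{iso}
Let $k>p/2$, $l\bar k<p$, and $\fl{(n-l+1)\bar k/p}=b$. There is an isomorphism $\mathcal N_l\to M\ox\K$ which carries the operators \eqref{theta} to the $p$-curvature of the KZ connection. The common kernel of the $\theta_a$ is $\A_l$, and it has dimension $d(n,l)$.
\end{thm}

\begin{proof}
The polynomial $U^0$ is symmetric in $t$ and defines a class in $V^{\ox n}\ox H^{\ox l}$. Since $k\ge2$, both $U^0$ and the polynomials differentiated in \eqref{SV} vanish at every $t_i=z_c$. The latter have degree at most $L$ in the variable of differentiation, and less than $L$ in the other variables $t_j$. Hence the class of $U^0$ is horizontal and is killed by $\se$. Pairing with it gives a map of connections
\[
\Gamma:\Sym^l(E)\to M\ox\K.
\]
In particular, $\Gamma$ commutes with the $\theta_a$.

The functional $\psi(x_a)$ takes the coefficient of $(t-z_a)^{p-1}$ in the Taylor expansion at $z_a$. Along $t_1=t_2=z_a$ the polynomial $U^0$ vanishes to order at least $2k+k'-1=2p-1$. So $\Gamma$ kills the multiples of $\eta_a^2$ and descends to $\mathcal N_l$.

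The hypotheses give $\omega\ge l$ and $\iota\ge l$. So $\A_l$ is the degree $l$ component of $\A(n,D,\iota)$, and $\dim\A_l\le d(n,l)$ by Lemma \ref{count}. Its image contains the $d(n,l)$ independent vectors $f_I^0$. Therefore $\dim\A_l=d(n,l)$, and $\Gamma$ is injective on $\A_l$.

If $b\ge1$, then $(m+2)\bar k\ge bp>bl\bar k$. Thus $n\ge l(b+2)-1$, and Lemma \ref{inj} applies to all $j\le l$. Let $G\in\mathcal N_l$ be killed by all the $\theta_a$. Apply the lemma to the coefficient of each monomial in $\xi$ in $\sum_ix^i\,\der G/\der\xi_i$. We get $\der G/\der\xi_i=0$ for all $i$, and so $G\in\A_l$ because $l<p$. Hence the common kernel is $\A_l$. For $b=0$ this is trivial.

The kernel of $\Gamma$ on $\mathcal N_l$ is stable under the $\theta_a$, which lower the degree in $\xi$. If it were nonzero, it would contain a nonzero element of $\A_l$. So $\Gamma$ is injective.

Finally, $\mathcal N$ is the quotient of a polynomial ring in $n-1$ variables by $n$ squares of linear forms. The dimension of $\mathcal N_l$ is at least its value for generic forms. For generic forms the quotient is $\K[X_1,\dots,X_n]/(X_1^2,\dots,X_n^2,\sum X_a)$, whose degree $l$ component has dimension at least $\binom nl-\binom n{l-1}=\dim M$. So $\Gamma$ is surjective.
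\end{proof}

\subsection{Proof of Theorem \ref{crit thm}}\label{last sec}
By Corollary \ref{same rank} and Theorem \ref{rank thm}, all solutions are $p$-hypergeometric exactly when $\varrho(n,l)\le d(n,l)$.

\begin{lem}\label{step}
We have $\varrho(n,l)\le\varrho(n-1,l)+\varrho(n-1,l-1)$, where $\varrho(2l-1,l)=0$.
\end{lem}

\begin{proof}
Choose a basis of polynomial solutions of \eqref{kz} for which the sum of the degrees in $z_n$ is minimal. The top coefficient in $z_n$ of a solution of degree $e$ is an eigenvector of $k\sum_{c<n}(1-P^{(c,n)})$ with eigenvalue $e$.

Suppose the top coefficients of the basis were dependent over $\F_p(z_1^p,\dots,z_{n-1}^p)$. Then there would be a relation among those with the same degree modulo $p$. Using it, we could lower one of the degrees. So the top coefficients are independent.

A top coefficient has the form $g_1\ox v_1+g_2\ox v_2$, where $g_1,g_2$ solve \eqref{kz} in $n-1$ variables, $\se g_2=0$, and $\se g_1=-g_2$. The projection to $g_2$ has image of dimension at most $\varrho(n-1,l-1)$ and kernel of dimension at most $\varrho(n-1,l)$.
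\end{proof}

(i) We use induction on $n$; the case $l=0$ is trivial. If $m+1$ is open, then $\varrho(n,l)\le d(n,l)$ by Lemma \ref{step} and \eqref{rec}. If $m+1$ is closed, then $(m+1)\bar k<bp$, and so $(n-l+1)\bar k<bp+l\bar k<(b+1)p$. Thus Theorem \ref{iso} applies and gives $\varrho(n,l)=d(n,l)$.

(ii) Let $k<p/2$ and $lk<p$. Suppose first that $\fl{(n-l+1)k/p}>q$. Then the height $m+\rho$ is open for some $2\le\rho\le l$. Since $\res{ik}=ik\ge k$ for $i\le\rho$, condition \eqref{adm} holds. Theorem \ref{new thm} gives a non-hypergeometric solution.

Suppose now that $\fl{(n-l+1)k/p}=q$. The KZ connections with parameters $k$ and $p-k$ are dual with respect to the form on $M$. Theorem \ref{iso} applies to the parameter $p-k$, with $b=q$. Hence
\[
\varrho(n,l)=\dim\Big(\mathcal N_l\Big/\sum_a\theta_a\mathcal N_l\Big).
\]
If $q=0$, then all $\theta_a$ are zero, and $\varrho(n,l)=\dim M>0=d(n,l)$.

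If $q>0$, then the derivation $\sum_ix_a^i\,\der/\der\xi_i$ is nonzero. It maps the forms of degree $j$ in $\xi$ onto those of degree $j-1$ for $1\le j<p$. By \eqref{theta}, $\theta_a\mathcal N_l=\eta_a\mathcal N_{l-1}$. So the quotient is the space of forms of degree $l$ in $\xi_0,\dots,\xi_{q-1}$. Its dimension is $\binom{q+l-1}l=d(n,l)$. \qed

\end{document}
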